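\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\Q}{\mathcal{R}}

\title{A shape variation result via two angular derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anoop, Ashok Kumar and Kesavan proved that the first eigenvalue of the Laplacian on an annular domain, with a Dirichlet condition on the inner sphere and a Neumann condition on the outer sphere, strictly decreases as the centers move apart. We give a short proof in every dimension. It rests on one observation: on the Neumann sphere, the angular derivatives of the eigenfunction about the two centers differ by an explicit positive factor. The argument also recovers the known geometry of the eigenfunction, and it applies to the torsion problem and to an outer Robin condition.
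\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We have two aims. The main one is a short proof that the first Zaremba eigenvalue of an annular domain is strictly monotone in the displacement of the hole. The other is to read off the geometry of the first eigenfunction from the same argument. Fix $d\ge2$ and $0<R_0<R_1$. For $|s|<R_1-R_0$, put $a=se_1$ and
\[
\Om_s=B_{R_1}(0)\setminus\overline{B_{R_0}(a)}\subset\R^d,\qquad \Ga_D=\pa B_{R_0}(a),\qquad \Ga_N=\pa B_{R_1}(0).
\]
With $n$ denoting the outward unit normal of $\Om_s$, the Zaremba problem reads
\begin{equation}\label{eigen}\tag{N-D}
-\Delta u=\tau u\ \text{ in }\Om_s,\qquad u=0\ \text{ on }\Ga_D,\qquad \pa_nu=0\ \text{ on }\Ga_N.
\end{equation}
Let $H^1_{\Ga_D}(\Om_s)$ consist of the functions in $H^1(\Om_s)$ with zero trace on $\Ga_D$. The first eigenvalue is
\begin{equation}\label{rayleigh}
\tau_1(s)=\min\left\{\frac{\int_{\Om_s}|\nabla\phi|^2\dx}{\int_{\Om_s}\phi^2\dx}:\ \phi\in H^1_{\Ga_D}(\Om_s)\setminus\{0\}\right\}>0.
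\end{equation}
It is classical that the minimizers are the nonzero multiples of a single function $u$, which is positive in $\Om_s$. We normalize it by $\|u\|_2=1$. Elliptic regularity, applied near each of the two disjoint spheres, gives $u\in C^\infty(\overline{\Om_s})$.

A nonnegative function on $\Om_s$ is \emph{foliated Schwarz symmetric with respect to $-\R^+e_1$} if its zero extension to $B_{R_1}(0)$ depends only on $|x|$ and on the angle between $x$ and $-e_1$, and is nonincreasing in this angle. The following description of $u$ is due to Anoop, Ashok Kumar and Kesavan \cite{AAK}.

\begin{theorem}\label{thm:geometry}
Let $0<s<R_1-R_0$. Then
\begin{enumerate}[\rm (a)]
\item $u$ is foliated Schwarz symmetric with respect to $-\R^+e_1$;
\item $(x-se_1)\cdot\nabla u(x)>0$ for $x\in\overline{\Om_s}\setminus\{\pm R_1e_1\}$;
\item $\pa_1u(x)<0$ for $x\in\Om_s$ with $x_1\le s$.
\end{enumerate}
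\end{theorem}

We turn to the dependence of the eigenvalue on $s$. Hersch \cite{Hersch} showed in the plane that $\tau_1$ is largest at $s=0$, and Anoop and Ashok Kumar \cite{AA1} extended this to all dimensions. For the Dirichlet condition on both spheres, strict monotonicity was conjectured by Ramm and Shivakumar \cite{RS} and proved by Harrell, Kr\"oger and Kurata \cite{HKK} and by Kesavan \cite{Kesavan}. These proofs combine Hadamard's formula with the reflection in the hyperplane $\{x_1=s\}$. For \eqref{eigen} the monotonicity is the main result of \cite{AAK}.

\begin{theorem}\label{thm:main}
The function $\tau_1$ is differentiable, with
\[
\tau_1'(0)=0\qquad\text{and}\qquad \tau_1'(s)<0\quad\text{for }0<s<R_1-R_0.
\]
In particular, $\tau_1$ is strictly decreasing on $[0,R_1-R_0)$.
\end{theorem}

The reflection is hard to use for \eqref{eigen}, since it carries part of $\Ga_N$ into the interior, where the boundary condition says nothing about $u$. In \cite{AAK} the missing information comes from all three parts of Theorem~\ref{thm:geometry}. These are proved there in succession, using polarization, a Hopf lemma at corners and a continuation argument over caps. The later polarization method of \cite{AA2} needs the Neumann boundary to be symmetric and, as noted there, does not give Theorem~\ref{thm:main}. We know of no other proof.

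Our proof of Theorem~\ref{thm:main} uses neither a reflection comparison nor Theorem~\ref{thm:geometry}. Consider the angular derivatives of $u$ about the two centers,
\begin{equation}\label{z}
z_t=(x_1-t)\,\pa_2u-x_2\,\pa_1u,\qquad t\in\{0,s\}.
\end{equation}
The function $z_0$ inherits the Neumann condition, and $z_s$ inherits the Dirichlet condition. They are linked by
\begin{equation}\label{key}
z_s=\Big(1-\frac{sx_1}{R_1^2}\Big)z_0\qquad\text{on }\Ga_N.
\end{equation}
One maximum principle, applied first to $z_0$ and then to $z_s$, shows that both are positive where $x_2>0$. Hence $|\nabla u|$ is monotone along the meridians of $\Ga_D$, and this fixes the sign in Hadamard's formula.

Applying rotation fields to solutions is a familiar device in the study of symmetry \cite{PW,DP} and of hot spots \cite{JM,Hatcher}. The positivity of $z_0$ was obtained in \cite{AAK} by reflection. Our Lemma~\ref{lem:mp} is a variant of the maximum principles used there, and the auxiliary function in our proof of Theorem~\ref{thm:geometry}(b) also comes from that paper. The new step is to transfer the sign from one center to the other through \eqref{key}. No result of \cite{AAK} is assumed below.

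Section~\ref{sec:max} contains the maximum principle. In Section~\ref{sec:sym} we determine the signs of $z_0$ and $z_s$ and deduce Theorem~\ref{thm:geometry}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:shape}, where only Subsection~\ref{sec:angular} of the preceding section is needed. Section~\ref{sec:remarks} treats the torsion and Robin problems. Hadamard's formula is derived in Appendix~\ref{app}.

\section{Maximum principles}\label{sec:max}

We write $\Om=\Om_s$ and $\tau=\tau_1(s)$, and we set $A^+=A\cap\{x_2>0\}$ for $A\subset\R^d$. The half domain $\Om^+$ is connected and Lipschitz. Its boundary consists of $\Ga_D^+$, $\Ga_N^+$ and the flat part $\overline\Om\cap\{x_2=0\}$. We recall the strong maximum principle and Hopf's lemma \cite[Theorem~3.5 and Lemma~3.4]{GT}.

\begin{proposition}\label{prop:hopf}
Let $D$ be a bounded domain, and let $w\in C^2(\overline D)$ satisfy $w\ge0$, $w\not\equiv0$ and $-\Delta w\ge0$. Then $w>0$ in $D$. Moreover, $\pa_nw<0$ at each zero of $w$ on $\pa D$ near which $\pa D$ is smooth.
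\end{proposition}

\begin{lemma}\label{lem:mp}
Let $D$ be $\Om$ or $\Om^+$, and let $0\le\mu\le\tau$. Suppose that $w\in C^2(\overline D)$ is positive at some point and satisfies $-\Delta w\ge\mu w$ in $D$. Suppose also that
\begin{enumerate}[\rm (i)]
\item $w\ge0$ on $\pa D\setminus\Ga_N$;
\item at each point of $\pa D\cap\Ga_N$, either $w\ge0$ or $\pa_nw=0$.
\end{enumerate}
Then $w>0$ in $D$.
\end{lemma}

\begin{proof}
Let $\phi=\max\{-w,0\}$ in $D$ and $\phi=0$ in $\Om\setminus D$. By (i), $\phi\in H^1_{\Ga_D}(\Om)$. By (i) and (ii), $\phi\,\pa_nw=0$ almost everywhere on $\pa D$. Green's formula therefore gives
\[
\int_\Om|\nabla\phi|^2\dx=-\int_D\nabla w\cdot\nabla\phi\dx=\int_D\phi\,\Delta w\dx\le\mu\int_\Om\phi^2\dx\le\tau\int_\Om\phi^2\dx.
\]
By \eqref{rayleigh}, $\phi$ is a multiple of $u$. But $\phi$ vanishes on the nonempty open set $D\cap\{w>0\}$, so $\phi\equiv0$. Thus $w\ge0$, and Proposition~\ref{prop:hopf} applies.
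\end{proof}

\section{Symmetry and monotonicity of the eigenfunction}\label{sec:sym}

Throughout this section $0<s<R_1-R_0$. Since $u$ is unique, it is invariant under every orthogonal map that fixes $e_1$. This axial symmetry gives
\begin{equation}\label{axial}
\pa_2u=0\ \text{ on }\{x_2=0\},\qquad x_2\,\pa_ju=x_j\,\pa_2u\quad(2\le j\le d).
\end{equation}
The Dirichlet condition and Hopf's lemma give
\begin{equation}\label{g}
\nabla u=g\,\frac{x-a}{R_0}\quad\text{on }\Ga_D,\qquad\text{where } g=|\nabla u|>0.
\end{equation}

\subsection{Strict monotonicity along the angular directions}\label{sec:angular}

\begin{proposition}\label{prop:angular}
The functions $z_0$ and $z_s$ defined in \eqref{z} are positive on $\Om^+\cup\Ga_N^+$.
\end{proposition}

\begin{proof}
Rotations commute with $\Delta$, so both functions solve $-\Delta z=\tau z$. By \eqref{axial}, both vanish on $\{x_2=0\}$. By \eqref{g},
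\[
z_0=\frac{s\,g\,x_2}{R_0}>0\qquad\text{and}\qquad z_s=0\qquad\text{on }\Ga_D^+.
\]

\emph{The outer center.} The field $x_1\pa_2-x_2\pa_1$ is tangent to $\Ga_N$ and commutes with $x\cdot\nabla$. Applying it to the condition $x\cdot\nabla u=0$ on $\Ga_N$, we get $\pa_nz_0=0$ on $\Ga_N$. Lemma~\ref{lem:mp} yields $z_0>0$ in $\Om^+$. A zero of $z_0$ on $\Ga_N^+$ would contradict Hopf's lemma, so $z_0>0$ on $\Ga_N^+$ as well.

\emph{The inner center.} By \eqref{axial},
\begin{equation}\label{identity}
x_2\,(x\cdot\nabla u)=x_1x_2\,\pa_1u+(|x|^2-x_1^2)\,\pa_2u=|x|^2\,\pa_2u-x_1z_0.
\end{equation}
On $\Ga_N$ the left side vanishes, so $\pa_2u=x_1z_0/R_1^2$ there. Since $z_s=z_0-s\,\pa_2u$, this proves \eqref{key}. The factor in \eqref{key} is positive because $s<R_1$. Hence $z_s>0$ on $\Ga_N^+$, and Lemma~\ref{lem:mp} yields $z_s>0$ in $\Om^+$.
\end{proof}

\subsection{Foliated Schwarz symmetry, and the affine-radial and axial directions}

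\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
By axial symmetry, it suffices to consider points of the half-plane $P=\{x_2\ge0,\ x_j=0\text{ for }j\ge3\}$. Put $v_t=(x-te_1)\cdot\nabla u$ for $t\in\{0,s\}$. Expanding the right side below shows that
\begin{equation}\label{polar}
|x-te_1|^2\,\pa_1u=(x_1-t)\,v_t-x_2\,z_t\qquad\text{on }\overline\Om\cap P.
\end{equation}

(a) Along the half-circle $\rho(\cos\theta\,e_1+\sin\theta\,e_2)$, $0\le\theta\le\pi$, the distance to $a$ increases with $\theta$. So the points in the closed hole form an initial arc, possibly empty. The zero extension of $u$ vanishes on this arc. On the remainder, its $\theta$-derivative is $z_0$, which is positive for $0<\theta<\pi$. Since the angle to $-e_1$ is $\pi-\theta$, this proves (a).

(b) On $\Ga_D$ we have $v_s=R_0g>0$. On $\Ga_N\cap P$ we have $v_0=0$, so \eqref{polar} with $t=0$ gives
\[
v_s=-s\,\pa_1u=\frac{s\,x_2\,z_0}{R_1^2}.
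\]
Thus $v_s\ge0$ on $\Ga_N$, with equality only at $\pm R_1e_1$. Since $-\Delta v_s=\tau v_s+2\tau u\ge\tau v_s$, Lemma~\ref{lem:mp} with $D=\Om$ gives $v_s>0$ in $\Om$.

(c) Take $t=s$ in \eqref{polar}, and let $x\in\Om\cap P$ with $x_1\le s$. Then $(x_1-s)v_s\le0$ by (b), and $x_2z_s\ge0$ by Proposition~\ref{prop:angular}. At least one of these inequalities is strict, because $x\ne a$.
\end{proof}

\section{The shape variation of the first eigenvalue}\label{sec:shape}

Hadamard's formula (Proposition~\ref{prop:hadamard}) states that $\tau_1$ is differentiable on $(R_0-R_1,R_1-R_0)$, with
\begin{equation}\label{hadamard}
\tau_1'(s)=\frac1{R_0}\int_{\Ga_D}|\nabla u|^2\,(x_1-s)\dS.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\tau_1$ is even, so $\tau_1'(0)=0$. Let $s>0$, and use polar coordinates about the center of the hole:
\[
U(\rho,\theta)=u\big(a+\rho\cos\theta\,e_1+\rho\sin\theta\,e_2\big),\qquad \gamma(\theta)=\pa_\rho U(R_0,\theta)>0.
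\]
Then $\pa_\theta U=z_s$. This function is positive in $\Om^+$ by Proposition~\ref{prop:angular}, and it vanishes on $\Ga_D^+$. Hopf's lemma gives
\[
\gamma'(\theta)=\pa_\rho\pa_\theta U(R_0,\theta)=-\pa_nz_s>0\qquad\text{for }0<\theta<\pi.
\]
By \eqref{g} and axial symmetry, $|\nabla u(x)|=\gamma(\theta)$ whenever $x\in\Ga_D$ and $x_1-s=R_0\cos\theta$ with $\theta\in[0,\pi]$. Hence $|\nabla u|^2-\gamma(\pi/2)^2$ and $x_1-s$ have opposite signs on $\Ga_D\setminus\{x_1=s\}$. Since $\int_{\Ga_D}(x_1-s)\dS=0$, formula \eqref{hadamard} yields
\[
\tau_1'(s)=\frac1{R_0}\int_{\Ga_D}\big(|\nabla u|^2-\gamma(\pi/2)^2\big)(x_1-s)\dS<0.\qedhere
\]
\end{proof}

\section{Remarks on other boundary value problems}\label{sec:remarks}

The torsional rigidity of $\Om_s$ is
\[
T(s)=\max_{\phi\in H^1_{\Ga_D}(\Om_s)}F(\phi),\qquad F(\phi)=\int_{\Om_s}\big(2\phi-|\nabla\phi|^2\big)\dx.
\]
Its unique maximizer $h$ solves $-\Delta h=1$ with the boundary conditions of \eqref{eigen}. The next result is stated without proof in \cite{AAK}.

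\begin{theorem}
For $0<s<R_1-R_0$, the conclusions of Theorem~\ref{thm:geometry} hold for $h$. Moreover, $T'(s)=\int_{\Ga_D}|\nabla h|^2n_1\dS$, with $T'(0)=0$ and $T'(s)>0$ for $0<s<R_1-R_0$.
\end{theorem}

\begin{proof}
The function $h$ is smooth up to the boundary. By uniqueness it is axially symmetric and equal to $|h|$, so it is positive in $\Om$ and satisfies \eqref{axial} and \eqref{g}. If $z_t$ and $v_s$ are formed from $h$, then $\Delta z_t=0$ and $-\Delta v_s=2$. Thus Section~\ref{sec:sym} applies, with $\mu=0$ in Lemma~\ref{lem:mp}. As in Section~\ref{sec:shape}, we obtain $\int_{\Ga_D}|\nabla h|^2n_1\dS>0$ for $s>0$, because $n_1=-(x_1-s)/R_0$.

The change of variables in Appendix~\ref{app} turns the functional on $\Om_{s+\eps}$ into
\[
F(\phi)+\eps\int_\Om\nabla\chi\cdot Y_\phi\dx+O\big(\eps^2\|\phi\|_{H^1}^2\big),\qquad Y_\phi=(2\phi-|\nabla\phi|^2)e_1+2\,\pa_1\phi\,\nabla\phi.
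\]
Its maximizers are bounded in $H^1$ by Poincar\'e's inequality. They converge to $h$ in $H^1$, since $F(h)-F(\phi)=\|\nabla(\phi-h)\|_2^2$. The comparison \eqref{squeeze}, with both inequalities reversed, gives $T'(s)=\int_\Om\nabla\chi\cdot Y_h\dx$. Finally, $\operatorname{div}Y_h=0$ in $\Om$ and $Y_h\cdot n=|\nabla h|^2n_1$ on $\Ga_D$, which proves the formula for $T'$. Since $T$ is even, $T'(0)=0$.
\end{proof}

Now let $\beta>0$, and replace the Neumann condition in \eqref{eigen} by $\pa_nu+\beta u=0$. This adds $\beta\int_{\Ga_N}\phi^2\dS$ to the numerator in \eqref{rayleigh}. The resulting first eigenvalue $\tau_1^\beta(s)$ is again positive and simple; see \cite{GP}, where it is maximized over a class of doubly connected domains.

\begin{theorem}
For every $\beta>0$, Theorem~\ref{thm:main} holds for $\tau_1^\beta$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mp} holds with $\pa_nw+\beta w=0$ in place of $\pa_nw=0$, since Green's formula then produces exactly the added boundary term. The function $z_0$ inherits the Robin condition, so $z_0>0$ on $\Om^+\cup\Ga_N^+$ as before. Inserting $x\cdot\nabla u=-\beta R_1u$ in \eqref{identity}, we find
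\begin{equation}\label{robin}
z_s=\Big(1-\frac{sx_1}{R_1^2}\Big)z_0+\frac{s\beta}{R_1}\,x_2u>0\qquad\text{on }\Ga_N^+.
\end{equation}
Hence $z_s>0$ in $\Om^+$. The deformation in Appendix~\ref{app} is the identity near $\Ga_N$, so it leaves the boundary term unchanged and \eqref{hadamard} remains valid. Section~\ref{sec:shape} now applies as it stands.
\end{proof}

\noindent\textbf{Open problems.} We have not treated the analogue of Theorem~\ref{thm:main} for the $p$-Laplacian, which is posed in \cite{AA2}. For $\beta<0$ the last term in \eqref{robin} has the wrong sign. For the same reason, our argument does not decide the monotonicity of the first Steklov--Dirichlet eigenvalue studied in \cite{HLS}.

\appendix
\section{Shape calculus for the first eigenvalue}\label{app}

The following formula is classical (see \cite[Chapter~5]{HP} for the general theory). We include a direct proof.

\begin{proposition}\label{prop:hadamard}
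For $|s|<R_1-R_0$, the derivative $\tau_1'(s)$ exists and is given by \eqref{hadamard}.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(B_{R_1}(0))$ equal to $1$ near $\overline{B_{R_0}(a)}$. For small $|\eps|$, the map $x\mapsto x+\eps\chi(x)e_1$ is a diffeomorphism from $\Om$ onto $\Om_{s+\eps}$, with Jacobian $J=1+\eps\,\pa_1\chi$. Therefore $\tau_1(s+\eps)$ is the minimum of
\[
\Q_\eps(\phi)=\frac{\int_\Om\big|\nabla\phi-\eps J^{-1}\pa_1\phi\,\nabla\chi\big|^2J\dx}{\int_\Om\phi^2J\dx}
\]
over $\phi\in H^1_{\Ga_D}(\Om)$ with $\|\phi\|_2=1$. Uniformly in such $\phi$, we have $\Q_\eps(\phi)=(1+O(\eps))\Q_0(\phi)$ and, more precisely,
\begin{equation}\label{expansion}
\Q_\eps(\phi)=\Q_0(\phi)+\eps\int_\Om\nabla\chi\cdot X_\phi\dx+O\big(\eps^2\Q_0(\phi)\big),
\end{equation}
where $X_\phi=\big(|\nabla\phi|^2-\Q_0(\phi)\phi^2\big)e_1-2\,\pa_1\phi\,\nabla\phi$.

Let $u_\eps\ge0$ be the normalized minimizer of $\Q_\eps$. Then $\Q_0(u_\eps)\to\tau$. Since $\tau$ is a simple, isolated eigenvalue, $u_\eps\to u$ in $H^1(\Om)$. By minimality,
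\begin{equation}\label{squeeze}
\Q_\eps(u_\eps)-\Q_0(u_\eps)\le\tau_1(s+\eps)-\tau_1(s)\le\Q_\eps(u)-\Q_0(u).
\end{equation}
By \eqref{expansion}, both bounds equal $\eps\int_\Om\nabla\chi\cdot X_u\dx+o(\eps)$. Now $\operatorname{div}X_u=-2\,\pa_1u\,(\Delta u+\tau u)=0$. On $\Ga_D$ we have $u=0$ and $\nabla u=(\pa_nu)n$, so $X_u\cdot n=-|\nabla u|^2n_1$. The divergence theorem gives
\[
\tau_1'(s)=\int_\Om\operatorname{div}(\chi X_u)\dx=-\int_{\Ga_D}|\nabla u|^2\,n_1\dS.
\]
This is \eqref{hadamard}, because $n=-(x-a)/R_0$ on $\Ga_D$.
\end{proof}

\end{document}
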